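\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title[Inverse square singularities on tori]{Quasimode estimates on thin shells and Strichartz estimates on tori with large inverse square potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Strichartz estimates of Bourgain--Demeter on $\T^d$, $d\ge3$, hold for $-\Delta+V$ when $V$ has inverse square singularities. We allow finitely many poles if $d\ge4$ and one pole if $d=3$. Apart from coercivity of the quadratic form, no smallness, sign, symmetry or smoothness is required. The regularity is sharp up to an $\e$-loss, and the result fails for any stronger power singularity. The main step shows that quasimodes of $-\Delta+V$ are concentrated on a thin shell in frequency space. Its proof uses the equidistribution of lattice points in such shells to rule out resonances between a pole and its periodic images.
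\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}
Let $\T^d=(\R/2\pi\Z)^d$ with $d\ge3$. We study the Cauchy problem
\begin{equation}\label{e:Sch}
\begin{cases}
i\partial_tu=Hu,\qquad H=-\Delta+V,\\
u(0)=f,
\end{cases}
\end{equation}
where the real potential $V$ scales like the Laplacian at its singularities. The standard examples of such critical potentials are the functions in $L^{d/2}$ and the inverse square potential $a|x|^{-2}$. The latter just fails to lie in $L^{d/2}$, and it does not become small when restricted to a small ball.

On $\R^d$, Strichartz estimates for $a|x|^{-2}$ with $a>-(d-2)^2/4$, and for related potentials, were proved by Burq--Planchon--Stalker--Tahvildar-Zadeh \cite{BPST03,BPST04}. Following Rodnianski--Schlag \cite{RS04}, they deduced them from the Kato smoothing estimate $|x|^{-1}u\in L^2_{t,x}$. That estimate reflects the fact that a wave leaves the pole and does not come back. On the torus, a wave of frequency $\la$ goes around about $\la$ times in unit time.

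The periodic theory for $V=0$ was founded by Bourgain \cite{Bour93}, and the almost sharp result is the following. Put
\[
s_p=\frac d2-\frac{d+2}{p}.
\]

\begin{theorem}[Theorem 2.4 in \cite{BD15}]\label{t:BD}
Let $p\ge\frac{2(d+2)}d$ and $s>s_p$. Then
\[
\|e^{it\Delta}f\|_{L^p([0,1]\times\T^d)}\lesssim\|f\|_{H^s(\T^d)}.
\]
\end{theorem}

Killip--Vi\c{s}an \cite{KV16} reached $s=s_p$ for $p>\frac{2(d+2)}d$. For recent sharp results at and below the exponent $\frac{2(d+2)}d$, see \cite{DFGGL,Wei} and the references there.

Much less is known for critical potentials. Huang--Sogge \cite{HS22} extended the estimates of Burq--G\'erard--Tzvetkov \cite{BGT04} to all $V\in L^{d/2}$ on any closed manifold. These estimates are obtained by adding up time intervals of length $\la^{-1}$. At $p=\frac{2(d+2)}d$ they lose $1/p$ derivatives, whereas $s_p=0$. On tori, Blair--Huang--Sire--Sogge \cite{BHSS22} obtained improved resolvent and quasimode estimates for $V\in L^{d/2}$. Their spectral windows for $\sqrt H$ have width at least $\la^{-1/3}$, while unit time corresponds to width $\la^{-1}$. This leaves the question of whether Theorem \ref{t:BD} survives a critical singularity. We answer it for the following class.

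\begin{definition}\label{d:adm}
Let $\Sigma\subset\T^d$ be a nonempty finite set, consisting of one point if $d=3$, and let $\rho(x)=\operatorname{dist}(x,\Sigma)$. We call $V=V_0+V_1$ \emph{admissible} if $V_0$ and $V_1$ are real and measurable,
\begin{equation}\label{e:size}
|V_0|\le C\rho^{-2},\qquad V_1\in L^q(\T^d)\ \text{ for some }\ q>\tfrac{d+1}2,
\end{equation}
and there is $0<\delta\le1$ such that
\begin{equation}\label{e:form}
\int_{\T^d}|\nabla u|^2+V_0|u|^2\,dx\ge\delta\|\nabla u\|_2^2-C\|u\|_2^2,\qquad u\in H^1(\T^d).
\end{equation}
\end{definition}

By the Hardy and Sobolev inequalities, an admissible $V$ defines a semibounded self-adjoint operator $H$ with form domain $H^1(\T^d)$. Condition \eqref{e:form} holds whenever $V_0\ge a\rho^{-2}$ with $a>-(d-2)^2/4$. The constant $C$ in \eqref{e:size} is arbitrary.

\begin{theorem}\label{t:main}
Let $d\ge3$ and let $V$ be admissible. If $\frac{2(d+2)}d\le p\le\frac{2d}{d-2}$ and $s>s_p$, then
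\begin{equation}\label{e:main}
\|e^{-itH}f\|_{L^p([0,1]\times\T^d)}\lesssim\|f\|_{H^s(\T^d)}.
\end{equation}
Moreover, for every $\e>0$,
\begin{equation}\label{e:Kato}
\|\rho^{-1}e^{-itH}f\|_{L^2([0,1]\times\T^d)}\lesssim\|f\|_{H^\e(\T^d)}.
\end{equation}
\end{theorem}

\begin{remark}
(1) The threshold $s_p$ is sharp already for $V=0$. The restriction $p\le\frac{2d}{d-2}$ cannot be relaxed in our class. Indeed, the ground state for $V=a\rho^{-2}$ behaves like $\rho^{-\sigma}$, where $\sigma\to\frac{d-2}2$ as $a\to-(d-2)^2/4$.

(2) The theorem covers every real $V$ that has a radially decreasing majorant in $L^{d/2}$, since such a majorant is $o(|x|^{-2})$. We do not prove \eqref{e:main} for a general $V\in L^{d/2}$, nor for several critical poles when $d=3$.
\end{remark}

The power $\rho^{-2}$ in \eqref{e:size} is optimal. Beyond it there may be no gain over the Sobolev embedding.

\begin{theorem}\label{t:neg}
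Let $0<\kappa<1$. There is a potential $0\le V\lesssim|x|^{-2-\kappa}$ on $\T^d$ for which \eqref{e:main} fails whenever $p>2$ and $0\le s<\frac d2-\frac dp$.
\end{theorem}

This is a simple periodic version of Duyckaerts' construction \cite{Duy07} of potential wells accumulating at a pole.

\subsection{Introduction to discrete restriction for the sphere}
Multiplication by $V(x)$ preserves the temporal frequency. It therefore couples a free wave of energy $\la^2$ most strongly to the frequencies in the shell $|k|^2=\la^2+O(1)$. On this shell, decoupling is available in one dimension less than for the paraboloid, and it gives a better exponent.

\begin{theorem}[Section 2 in \cite{BD15}]\label{t:sphere}
If $-\Delta\phi=n\phi$ on $\T^d$ with $n\ge1$, then for every $\e>0$
\[
\|\phi\|_{\frac{2(d+1)}{d-1}}\lesssim n^\e\|\phi\|_2 .
\]
\end{theorem}

This accounts for the condition on $V_1$, which can be treated as a perturbation. Bourgain--Burq--Zworski \cite{BBZ13} used shell estimates in this way for $V\in L^2(\T^2)$.

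The part $V_0$ is different. The wave scattered by a pole returns to it after travelling around the torus. Counting lattice points bounds the strength of this feedback by $\la^\e$, which cannot be absorbed even when the coupling constant is small. Upper bounds on the number of lattice points also leave open the possibility that the shell misses some range of directions. A large potential could then create an eigenfunction that is far too large at the pole. Our proof uses lower bounds for the lattice point count as well as upper bounds.

\subsection{Quasimode estimate on thin shells}
For $\la\ge1$ define
\[
m(k)=1+\bigl||k|^2-\la^2\bigr|,\qquad
\|u\|_{Z}^2=\sum_{k\in\Z^d}m(k)|\widehat u(k)|^2,\qquad
\|g\|_{Z'}^2=\sum_{k\in\Z^d}\frac{|\widehat g(k)|^2}{m(k)}.
\]
We write $Z_\la$ when the parameter matters. As sets, $Z=H^1$ and $Z'=H^{-1}$. The norm of $Z$ is Bourgain's $X^{0,1/2}$ norm at a fixed temporal frequency. The core of the paper is the following estimate.

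\begin{theorem}\label{t:quasi}
Let $V$ be admissible and $\e>0$. For all $\la\ge1$ and $u\in H^1(\T^d)$,
\begin{equation}\label{e:quasi}
\|u\|_Z\lesssim\la^\e\bigl(\|u\|_2+\|(H-\la^2)u\|_{Z'}\bigr).
\end{equation}
\end{theorem}

Besides Theorem \ref{t:main}, it implies that bounds for Laplace eigenfunctions pass to $H$.

\begin{corollary}\label{c:eig}
Let $V$ be admissible, $2\le p\le\frac{2d}{d-2}$ and $\alpha\ge0$. Suppose that $\|\phi\|_p\lesssim n^{\alpha/2}\|\phi\|_2$ whenever $-\Delta\phi=n\phi$ and $n\ge1$. Then $Hu=\la^2u$ with $\la\ge1$ implies
\[
\|u\|_p\lesssim\la^{\alpha+\e}\|u\|_2
\]
for every $\e>0$. In particular, $\|u\|_{\frac{2(d+1)}{d-1}}\lesssim\la^\e\|u\|_2$.
\end{corollary}

Here is the idea of the proof for an eigenfunction $u$. The equation reads
\[
\widehat{Vu}(k)=(\la^2-|k|^2)\widehat u(k),
\]
so the source $Vu$ is automatically small on a thin shell. The only part of the source that is not perturbative lies within about one wavelength of $\Sigma$. By equidistribution, the mean square of its Fourier coefficients on a thin shell controls the mean square on much thicker shells. Thick shells correspond to times too short for a wave to go around the torus. There the problem is Euclidean, and we solve it by a compactness argument in the manner of Agmon \cite{Ag75}.

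Section \ref{s:pre} collects the arithmetic input and the embeddings of $Z$. Section \ref{s:quasi} contains the proofs of Theorem \ref{t:quasi} and Corollary \ref{c:eig}. Theorems \ref{t:main} and \ref{t:neg} are proved in Sections \ref{s:main} and \ref{s:neg}.

\section{Preliminaries}\label{s:pre}
Implicit constants may depend on $d$, $V$, $\Sigma$ and the exponents, but never on $\la$. An inequality containing $\la^\e$ is asserted for every $\e>0$, and we absorb logarithms and products of such factors into $\la^\e$.

We need two known results. The first is Weyl's inequality with a smooth cutoff. Fix $\beta_1\in C_c^\infty(\R)$ with $0\le\beta_1\le1$ and $\beta_1=1$ on $[-2,2]$, and put
\[
\beta(k)=\prod_{j=1}^d\beta_1(k_j/\la),\qquad K(t,x)=\sum_{k\in\Z^d}\beta(k)e^{i(k\cdot x+t|k|^2)}.
\]

\begin{lemma}[Lemma 3.18 in \cite{Bour93}]\label{l:Weyl}
Let $\frac t{2\pi}=\frac ab+\theta$ with $(a,b)=1$, $1\le b\le\la$ and $|\theta|\le\frac1{b\la}$. Then
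\[
\|K(t)\|_{L^\infty_x}\lesssim b^{-d/2}\min(\la^d,|\theta|^{-d/2}).
\]
\end{lemma}

By Dirichlet's theorem every $t$ has such a representation. The second result is the solution of Linnik's problem with a power saving. Let $r_3(n)=\#\{k\in\Z^3:|k|^2=n\}$.

\begin{theorem}[\cite{Duke88,DSP90,GF90}]\label{t:Duke}
There is $\gamma>0$ such that, for all $n\ge1$ and all spherical caps $\mathcal C\subset\mathbb S^2$ of normalized area $|\mathcal C|$,
\[
\#\{k\in\Z^3:|k|^2=n,\ k/|k|\in\mathcal C\}=|\mathcal C|\,r_3(n)+O(n^{\frac12-\gamma}).
\]
\end{theorem}

We also recall that $r_3(n)\lesssim n^{1/2+\e}$ for all $n\ge1$, and that $r_3(n)\gtrsim n^{1/2-\e}$ for $n\equiv1\pmod4$ by the theorems of Gauss and Siegel.

The next lemma bounds the number of lattice points in a cap. The method of slicing by rational hyperplanes is that of Bourgain--Rudnick \cite{BR12}.

\begin{lemma}\label{l:cap}
Let $\la^2/2\le n\le2\la^2$ and $1\le R\le\la$. A ball of radius $R$ contains
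\[
\lesssim\la^\e R^{d-2}\bigl(R^{-1}+(R/\la)^{1/d}\bigr)
\]
points $k\in\Z^d$ with $|k|^2=n$.
\end{lemma}

\begin{proof}
Let $k_0$ be one such point, $\omega=k_0/|k_0|$ and $M=(\la/R)^{1/d}$. By Minkowski's convex body theorem there is $a\in\Z^d\setminus\{0\}$ with
\[
|a\cdot\omega|\lesssim M^{d-1},\qquad|a-(a\cdot\omega)\omega|\le M^{-1}.
\]
Every other point $k$ satisfies $|(k-k_0)\cdot\omega|=|k-k_0|^2/(2|k_0|)\lesssim R^2/\la$. Hence
\[
|a\cdot(k-k_0)|\lesssim M^{d-1}R^2/\la+R/M=2R/M,
\]
and the integer $a\cdot k$ takes $O(1+R/M)$ values.

We may assume $a_1\ne0$. Fix $a\cdot k$ and $k_4,\dots,k_d$, which can be done in $O(R^{d-3}(1+R/M))$ ways. Eliminating $k_1$ from $|k|^2=n$ gives a quadratic equation for $(k_2,k_3)$ with positive definite quadratic part and integer coefficients of size $\la^{O(1)}$. Completing squares maps its solutions injectively to integer solutions of $X^2+DY^2=N$, where $D\ge1$ and $D,|N|\lesssim\la^{O(1)}$. By the divisor bound there are $O(\la^\e)$ of these.
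\end{proof}

We now derive the embeddings of $Z$. Write $u_n$ for the part of $u$ with $|k|^2=n$, and split
\[
u=u'+u'',\qquad u'=\sum_{\la^2/2\le n\le2\la^2}u_n .
\]
On the spectrum of $u''$ we have $m(k)\gtrsim\la^2+|k|^2$. Together with the Cauchy--Schwarz inequality for $u'$, this gives
\begin{equation}\label{e:split}
\sum_{\la^2/2\le n\le2\la^2}\|u_n\|_2\lesssim\la^\e\|u\|_Z,\qquad
\la\|u''\|_2+\|u''\|_{H^1}\lesssim\|u\|_Z .
\end{equation}
By \eqref{e:split}, Theorem \ref{t:sphere} and the Sobolev embedding,
\begin{equation}\label{e:ZLp}
\|u\|_{\frac{2(d+1)}{d-1}}\lesssim\la^\e\|u\|_Z .
\end{equation}

\begin{lemma}[Hardy inequality on the shell]\label{l:Hardy}
We have
\begin{equation}\label{e:Hardy}
\|\rho^{-1}u\|_2\lesssim\la^\e\|u\|_Z,\qquad\|g\|_{Z'}\lesssim\la^\e\|\rho g\|_2 .
\end{equation}
If $1\le L\le\la^{1/2}$ and $A_L=\{L/\la<\rho<1/L\}$, then
\begin{equation}\label{e:mid}
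\|\one_{A_L}V_0u\|_{Z'}\lesssim\la^\e L^{-1/d}\|u\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $1/R$ with $1\le R\le\la$. There is a trigonometric polynomial $w\ge\one_B$ with spectrum in $\{|k|\le R\}$ and $|\widehat w|\lesssim R^{-d}$. Expanding $\int w|u_n|^2$ and using Schur's test and Lemma \ref{l:cap}, we get for $\la^2/2\le n\le2\la^2$
\[
R^2\int_B|u_n|^2\lesssim\la^\e\bigl(R^{-1}+(R/\la)^{1/d}\bigr)\|u_n\|_2^2 .
\]
Also $R^2\|u''\|_2^2\lesssim(R/\la)^2\|u\|_Z^2$. Thus \eqref{e:split} yields
\[
R^2\int_B|u|^2\lesssim\la^\e\bigl(R^{-1}+(R/\la)^{1/d}\bigr)\|u\|_Z^2 .
\]
We sum over dyadic $R$ and over the poles, the region $\rho\ge1$ being trivial. The result is
\[
\int_{\rho\ge1/\la}\rho^{-2}|u|^2\lesssim\la^\e\|u\|_Z^2,\qquad
\int_{A_L}\rho^{-2}|u|^2\lesssim\la^\e L^{-1/d}\|u\|_Z^2 .
\]
The second bound implies \eqref{e:mid} by duality and the Cauchy--Schwarz inequality.

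It remains to consider $\rho<1/\la$. For $u''$ we use the usual Hardy inequality and \eqref{e:split}. For $u'$, Lemma \ref{l:cap} with $R=\la$ shows that each sphere has $O(\la^{d-2+\e})$ lattice points. Hence $\|u'\|_\infty^2\lesssim\la^{d-2+\e}\|u\|_Z^2$, while $\int_{\rho<1/\la}\rho^{-2}\lesssim\la^{2-d}$. This proves the first estimate in \eqref{e:Hardy}, and the second is its dual.
\end{proof}

\section{Quasimodes on thin shells: Proofs of Theorem \ref{t:quasi} and Corollary \ref{c:eig}}\label{s:quasi}
For bounded $\la$, the estimate \eqref{e:quasi} follows from the coercivity of the quadratic form. We therefore assume that $\la$ is large. Fix $0<\eta<\min(\frac1{4d},\frac\gamma4)$ and put
\[
L=\la^\eta,\qquad W_1=L^{d-1}.
\]
Constants may now depend on $\eta$.

\subsection{Comparison of thin and thick shells}
Define
\[
\mathcal E(g)=\sum_{k\in\Z^d}\frac{W_1}{W_1^2+m(k)^2}|\widehat g(k)|^2 .
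\]
This is the Fourier mass of $g$ per unit energy on the thin shell $m\lesssim W_1$.

\begin{proposition}\label{p:compare}
Let $g$ be supported in $\{\rho\le L/\la\}$. For $W_1\le W\le2\la^{3/2}$,
\begin{equation}\label{e:compare}
\frac1W\sum_{m(k)\le W}|\widehat g(k)|^2\lesssim\la^\e\bigl(\mathcal E(g)+L^{-1}\|\rho g\|_2^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\|\rho g\|_2=1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:L1}
\|g\|_1^2\lesssim(L/\la)^{d-2}.
\end{equation}

(1) \underline{$d\ge4$}: Choose $\psi\in C_c^\infty(-1,1)$ such that $\chi(s)=\int\psi(t)e^{its}dt$ is nonnegative and $\chi\ge1$ on $[-1,1]$. Set
\[
\mathcal E_W(g)=\frac1W\sum_k\beta(k)\chi\Bigl(\frac{|k|^2-\la^2}W\Bigr)|\widehat g(k)|^2 .
\]
The left side of \eqref{e:compare} is at most $\mathcal E_W(g)$, and $\mathcal E_{W_1}(g)\lesssim\mathcal E(g)$. Since $W^{-1}\chi(s/W)=\int\psi(Wt)e^{its}dt$, we have
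\begin{align*}
|\mathcal E_W(g)-\mathcal E_{W_1}(g)|
&\lesssim\|g\|_1^2\int|\psi(Wt)-\psi(W_1t)|\,\|K(t)\|_{L^\infty_x}\,dt\\
&\lesssim\|g\|_1^2\int_{|t|\le1/W_1}\min(W|t|,1)\,\|K(t)\|_{L^\infty_x}\,dt .
\end{align*}
We estimate the last integral by Lemma \ref{l:Weyl}. The arc with $a=0$ contributes
\[
\lesssim W\int_{|t|\le1}|t|\min(\la^d,|t|^{-d/2})\,dt\lesssim W\la^{d-4}\log\la\lesssim\la^{d-\frac52}\log\la .
\]
If $a\neq0$, then $|\theta|\le|a|/(2b)$, so $|t|\le1/W_1$ forces $|a|\lesssim b/W_1$. Each such arc contributes $O(b^{-d/2}\la^{d-2})$. Their total is
\[
\lesssim\frac{\la^{d-2}}{W_1}\sum_{b\le\la}b^{1-\frac d2}\lesssim\frac{\la^{d-2}\log\la}{W_1}.
\]
As $W_1=L^{d-1}\le\la^{1/2}$, \eqref{e:L1} gives $|\mathcal E_W(g)-\mathcal E_{W_1}(g)|\lesssim L^{-1}\log\la$. This proves \eqref{e:compare}.

(2) \underline{$d=3$}: We may take $\Sigma=\{0\}$. Cover $\mathbb S^2$ by $O(L^4)$ boundedly overlapping caps $\mathcal C$ of radius $L^{-2}$. Let $n\equiv1\pmod4$ satisfy $|n-\la^2|\le W_1$, and put
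\[
S_{\mathcal C}=\{k:m(k)\le W,\ k/|k|\in\mathcal C\},\qquad
T_{\mathcal C}=\{k':|k'|^2=n,\ k'/|k'|\in\mathcal C\}.
\]
Since $4\eta<\gamma$, Theorem \ref{t:Duke} and the bounds for $r_3$ give
\[
\#S_{\mathcal C}\lesssim W\la^{1+\e}L^{-4},\qquad\#T_{\mathcal C}\gtrsim\la^{1-\e}L^{-4}.
\]
If $k\in S_{\mathcal C}$ and $k'\in T_{\mathcal C}$, then $|k-k'|\lesssim\la L^{-2}+\la^{1/2}\lesssim\la L^{-2}$. The support condition and \eqref{e:L1} imply
\[
|\widehat g(k)-\widehat g(k')|^2\lesssim\Bigl(\frac L\la|k-k'|\Bigr)^2\|g\|_1^2\lesssim\frac1{L\la}.
\]
We average over $k'\in T_{\mathcal C}$, and then sum over $k\in S_{\mathcal C}$ and over $\mathcal C$. This gives
\[
\frac1W\sum_{m(k)\le W}|\widehat g(k)|^2\lesssim\la^\e\sum_{|k'|^2=n}|\widehat g(k')|^2+\la^\e L^{-1}.
\]
There are $\sim W_1$ choices of $n$, and averaging over them yields \eqref{e:compare}.
\end{proof}

\subsection{The resolvent near a pole}
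Put
\[
z=\la^2+i\la^{5/4}.
\]
We write $R(\zeta)=(-\Delta-\zeta)^{-1}$ on $\R^d$, and $R_\T(\zeta)$ for the corresponding operator on $\T^d$. The next lemma is where large potentials are handled.

\begin{lemma}\label{l:Euc}
Let $U$ be a real function on $\R^d$ such that $|U|\le C|x|^{-2}$ and
\begin{equation}\label{e:formU}
\int_{\R^d}|\nabla y|^2+U|y|^2\,dx\ge\delta\|\nabla y\|_2^2-C\|y\|_2^2,\qquad y\in H^1(\R^d).
\end{equation}
Then, for large $\la$ and all $u$ with $|x|^{-1}u\in L^2$,
\[
\||x|^{-1}u\|_2\lesssim\bigl\||x|^{-1}(u+R(z)Uu)\bigr\|_2 .
\]
\end{lemma}

\begin{proof}
Let $Y=\{u:|x|^{-1}u\in L^2\}$ and $Y'=\{g:|x|g\in L^2\}$. By Hardy's inequality, $H^1\subset Y$ and $Y'\subset H^{-1}$. Put $R_-=R(-1)$. The resolvent identity gives
\begin{equation}\label{e:res}
R(\zeta)-R_-=(\zeta+1)R_-^2+(\zeta+1)^2R_-R(\zeta)R_- .
\end{equation}
The operator $|x|^{-1}R_-\langle x\rangle^{3/4}$ is compact on $L^2$. Indeed, $\langle x\rangle^{-3/4}R_-\langle x\rangle^{3/4}$ maps $L^2$ to $H^2$, and multiplication by $|x|^{-1}\langle x\rangle^{3/4}$ is compact from $H^2$ to $L^2$. By the limiting absorption principle \cite{Ag75}, $\langle x\rangle^{-3/4}R(\zeta)\langle x\rangle^{-3/4}$ converges in operator norm as $\zeta\to1$ with $\operatorname{Im}\zeta>0$. Therefore $R(\zeta)-R_-:Y'\to Y$ converges in norm to a compact operator $R(1+i0)-R_-$.

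Suppose that the lemma fails along a sequence $\la_j\to\infty$. Rescale by $\la_j$, and set $U_j=\la_j^{-2}U(\cdot/\la_j)$ and $\zeta_j=1+i\la_j^{-3/4}$. Then $|U_j|\le C|x|^{-2}$, and there are $u_j$ with
\[
\|u_j\|_Y=1,\qquad\|u_j+R(\zeta_j)g_j\|_Y\to0,\qquad g_j:=U_ju_j .
\]
Along a subsequence, $g_j\rightharpoonup g$ in $Y'$ and $|x|^2U_j\rightharpoonup|x|^2U_\infty$ weakly-$*$ in $L^\infty$, with $U_\infty$ real. By compactness, $(R(\zeta_j)-R_-)g_j$ converges strongly in $Y$. Also $R_-g_j\rightharpoonup R_-g$ in $H^1$. Hence
\[
u_j\to u:=-R(1+i0)g\in Y\quad\text{in }L^2_{\rm loc}.
\]
It follows that $g=U_\infty u$ and $(-\Delta+U_\infty-1)u=0$.

We claim that $u=0$. Let $h=R_-g$. Splitting $g$ at $|x|=1$ shows that $\langle x\rangle h\in L^2$, that is, $\widehat h\in H^1$. Since $U_\infty$ is real, \eqref{e:res} gives
\[
0=-\operatorname{Im}\int U_\infty|u|^2=\operatorname{Im}\langle R(1+i0)g,g\rangle
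=4\operatorname{Im}\langle R(1+i0)h,h\rangle=c_d\int_{|\xi|=1}|\widehat h|^2d\sigma
\]
with $c_d>0$. So $\widehat h$ has zero trace on the unit sphere. The one-dimensional Hardy inequality in the radial variable shows that $\widehat h/(|\xi|^2-1)\in L^2$. Thus $R(1+i0)h\in L^2$, and $u\in L^2$ by \eqref{e:res}.

Kato's theorem \cite{Kato59} states that an $L^2$ solution of $(-\Delta+U_\infty-1)u=0$ in an exterior domain vanishes near infinity if $U_\infty=o(|x|^{-1})$. Since $U_\infty$ is locally bounded on the connected set $\R^d\setminus\{0\}$, unique continuation gives $u=0$. See \cite[Section XIII.13]{RS78} for both facts.

Consequently $g=0$, and $(R(\zeta_j)-R_-)g_j\to0$ in $Y$. Put $y_j=-R_-g_j\in H^1$. Then $u_j-y_j\to0$ in $Y$, and
\[
(-\Delta+1+U_j)y_j=U_j(y_j-u_j)\to0\quad\text{in }H^{-1}.
\]
The rescaled form of \eqref{e:formU} has $C\la_j^{-2}$ in place of $C$. So $-\Delta+1+U_j$ is uniformly coercive on $H^1$ for large $j$, and $y_j\to0$ in $H^1$. This contradicts $\|u_j\|_Y=1$.
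\end{proof}

\begin{proposition}\label{p:local}
Let $\la$ be large, $u\in H^1(\T^d)$ and $v=u+R_\T(z)V_0u$. Then
\[
\|u\|_Z\lesssim\la^\e\|v\|_Z .
\]
\end{proposition}

\begin{proof}
Since $\bigl||k|^2-z\bigr|\gtrsim m(k)+\la^{5/4}$, we have
\begin{equation}\label{e:RT}
\|R_\T(z)\|_{Z'\to Z}\lesssim1,\qquad
\|R_\T(z)\|_{Z'\to L^2}+\|R_\T(z)\|_{L^2\to Z}\lesssim\la^{-5/8}.
\end{equation}
Put $g=V_0u$ and $X=\|\rho^{-1}u\|_2$, so that $\|g\|_1\lesssim\|\rho g\|_2\lesssim X$. Fix $r_0<1$ such that the balls of radius $2r_0$ about the poles are disjoint, and let $\Omega=\{\rho<r_0\}$. By \eqref{e:RT} and \eqref{e:Hardy},
\begin{equation}\label{e:out}
\|\rho^{-1}R_\T(z)g\|_{L^2(\Omega^c)}+\|\rho^{-1}R_\T(z)(\one_{\Omega^c}g)\|_2\lesssim\la^{-1/2}X .
\end{equation}

The kernel of $R_\T(z)$ is the periodization of the kernel of $R(z)$. As $\operatorname{Im}\sqrt z\sim\la^{1/4}$, the latter is $O(\la^{d}e^{-c\la^{1/4}|x|})$ for $|x|\ge r_0$. Let $B$ be one of the balls forming $\Omega$. We regard it as a ball about $0$ in $\R^d$, and put $U=\one_BV_0$. The other balls and the periodic images contribute $O(\la^{-1}\|g\|_1)$ to $R_\T(z)g$, uniformly on $B$. Since $\rho^{-1}\in L^2$, this and \eqref{e:out} give
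\[
u+R(z)Uu=v+e\ \text{ on }B,\qquad\|\rho^{-1}e\|_{L^2(B)}\lesssim\la^{-1/2}X .
\]

The potential $U$ satisfies \eqref{e:formU}. To see this, take a smooth partition $\chi_1^2+\chi_2^2=1$ with $\chi_1$ supported in $B$ and equal to $1$ near $0$. Then apply \eqref{e:form} to $\chi_1y$, and note that $U$ is bounded on the support of $\chi_2$.

Extend $u|_B$ to $\R^d\setminus B$ by $-R(z)Uu$ and apply Lemma \ref{l:Euc}. We obtain
\[
\|\rho^{-1}u\|_{L^2(B)}\lesssim\|\rho^{-1}v\|_2+\la^{-1/2}X .
\]
By \eqref{e:out} the same bound holds on $\Omega^c$. Summing and absorbing the last term gives $X\lesssim\|\rho^{-1}v\|_2$. Finally, by \eqref{e:RT} and \eqref{e:Hardy},
\[
\|u\|_Z\lesssim\|v\|_Z+\|g\|_{Z'}\lesssim\|v\|_Z+\la^\e X\lesssim\la^\e\|v\|_Z. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:quasi}}
We first treat $V=V_0$. Put
\[
F=(-\Delta+V_0-\la^2)u,\qquad D=\|u\|_2+\|F\|_{Z'} .
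\]
Write $V_0u=g_1+g_2+g_3$ according to the regions $\{\rho\le L/\la\}$, $A_L$ and $\{\rho\ge1/L\}$. With $G=F-g_2-g_3$, the equation becomes
\begin{equation}\label{e:eq}
(|k|^2-\la^2)\widehat u(k)=\widehat G(k)-\widehat{g_1}(k).
\end{equation}
By Lemma \ref{l:Hardy} and the bound $\|g_3\|_2\lesssim L^2\|u\|_2$,
\begin{equation}\label{e:G}
\|G\|_{Z'}\lesssim L^2D+\la^\e L^{-1/d}\|u\|_Z,\qquad\|\rho g_1\|_2\lesssim\la^\e\|u\|_Z .
\end{equation}
The weight in $\mathcal E$ is at most $\min(m^{-1},W_1m^{-2})$. Hence \eqref{e:eq} controls $g_1$ on the thin shell:
\begin{equation}\label{e:thin}
\mathcal E(g_1)\lesssim\|G\|_{Z'}^2+W_1\|u\|_2^2 .
\end{equation}

Let $P$ be the Fourier projection onto $\{m\le\la^{3/2}\}$. Using \eqref{e:eq} where $m>W_1$, we get
\[
\|Pu\|_Z^2\lesssim W_1\|u\|_2^2+\|G\|_{Z'}^2+\sum_{W_1<m(k)\le\la^{3/2}}\frac{|\widehat{g_1}(k)|^2}{m(k)} .
\]
We split the last sum dyadically in $m$ and apply Proposition \ref{p:compare} to each piece. By \eqref{e:G} and \eqref{e:thin},
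\begin{equation}\label{e:near}
\|Pu\|_Z\lesssim\la^\e\bigl(L^dD+L^{-1/d}\|u\|_Z\bigr).
\end{equation}

Next, the definition of $F$ can be written as
\[
u+R_\T(z)V_0u=R_\T(z)(F-i\la^{5/4}u)=:v .
\]
The multiplier of $\la^{5/4}R_\T(z)$ is bounded by $1$, and it is $O(\la^{-1/4})$ where $m>\la^{3/2}$. Thus
\[
\|v\|_Z\lesssim\|F\|_{Z'}+\|Pu\|_Z+\la^{-1/4}\|u\|_Z .
\]
Proposition \ref{p:local} and \eqref{e:near} now yield
\[
\|u\|_Z\lesssim\la^{d\eta+\e}D+\la^{\e-\eta/d}\|u\|_Z .
\]
Take $\e<\eta/d$. For large $\la$ the last term can be absorbed, because $\|u\|_Z<\infty$. As $\eta$ can be arbitrarily small, \eqref{e:quasi} holds for $V=V_0$.

In general, we may assume $q<\infty$. Split $V_1=V'+V''$ with $V'=V_1\one_{\{|V_1|\le L\}}$. Then $\|V''\|_{(d+1)/2}\lesssim L^{-c}$, where $c=\frac{2q}{d+1}-1>0$. By \eqref{e:ZLp}, its dual and H\"older's inequality,
\[
\|V_1u\|_{Z'}\lesssim L\|u\|_2+\la^\e L^{-c}\|u\|_Z .
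\]
We apply the case already proved, with $F=(H-\la^2)u-V_1u$, and find
\[
\|u\|_Z\lesssim\la^{\eta+\e}\bigl(\|u\|_2+\|(H-\la^2)u\|_{Z'}\bigr)+\la^{\e-c\eta}\|u\|_Z .
\]
Taking $\e<c\eta$ and absorbing once more completes the proof. \qed

\subsection{Proof of Corollary \ref{c:eig}}
The hypothesis, \eqref{e:split} and the embedding $H^1\subset L^p$ give $\|u\|_p\lesssim\la^{\alpha+\e}\|u\|_Z$. By Theorem \ref{t:quasi}, $\|u\|_Z\lesssim\la^\e\|u\|_2$. The last assertion follows from Theorem \ref{t:sphere}. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}
After adding a constant to $V_1$ we may assume $H\ge4$. The form domain is $H^1$, so interpolation gives $\|H^{s/2}f\|_2\sim\|f\|_{H^s}$ for $0\le s\le1$. In our range $0\le s_p\le\frac2d<1$. It therefore suffices to consider
\[
f=\one_{[N^2,4N^2)}(H)f,\qquad\|f\|_2=1,
\]
with $N\ge2$ dyadic, and to bound the left sides of \eqref{e:main} and \eqref{e:Kato} by $N^{s_p+\e}$ and $N^\e$ respectively.

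Choose $\varphi\in C_c^\infty(-1,1)$ such that $\Phi(t)=\int\varphi(s)e^{its}ds$ satisfies $|\Phi|\ge1$ on $[0,1]$. By the spectral theorem,
\[
w(t):=\Phi(t)e^{-itH}f=\int e^{-itE}w_E\,dE,\qquad w_E=\varphi(H-E)f .
\]
Here $w_E=0$ unless $N^2-1\le E\le4N^2+1$. Moreover $\|(H-E)w_E\|_2\le\|w_E\|_2$ and $\int\|w_E\|_2^2\,dE\lesssim1$. Theorem \ref{t:quasi} with $\la=\sqrt E$ gives
\begin{equation}\label{e:Xsb}
\int\|w_E\|_{Z_{\sqrt E}}^2\,dE=\int\sum_k\bigl(1+\bigl||k|^2-E\bigr|\bigr)|\widehat{w_E}(k)|^2\,dE\lesssim N^\e .
\end{equation}
Plancherel's theorem in $t$ and \eqref{e:Hardy} imply $\|\rho^{-1}w\|_{L^2_{t,x}}\lesssim N^\e$. This proves \eqref{e:Kato}.

For \eqref{e:main}, split $w=w^{\rm lo}+w^{\rm hi}$ according to $|k|\le3N$ or $|k|>3N$.

(1) \underline{$|k|\le3N$}: Define $\phi_\sigma$ by $\widehat{\phi_\sigma}(k)=\one_{\{|k|\le3N\}}\widehat{w_{|k|^2+\sigma}}(k)$. Then
\[
w^{\rm lo}(t)=\int_{|\sigma|\lesssim N^2}e^{-it\sigma}e^{it\Delta}\phi_\sigma\,d\sigma,
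\qquad\int(1+|\sigma|)\|\phi_\sigma\|_2^2\,d\sigma\lesssim N^\e
\]
by \eqref{e:Xsb}. Minkowski's inequality, Theorem \ref{t:BD} and the Cauchy--Schwarz inequality give
\[
\|w^{\rm lo}\|_{L^p([0,1]\times\T^d)}\lesssim N^{s_p+\e}\int_{|\sigma|\lesssim N^2}\|\phi_\sigma\|_2\,d\sigma\lesssim N^{s_p+2\e}.
\]

(2) \underline{$|k|>3N$}: Here $|k|^2-E\gtrsim|k|^2$. So \eqref{e:Xsb} and the conservation of mass and energy yield
\[
\|w^{\rm hi}\|_{L^2_tH^1_x}\lesssim N^\e,\qquad
\|w^{\rm hi}\|_{L^\infty_tL^2_x}\lesssim1,\qquad
\|w^{\rm hi}\|_{L^\infty_tH^1_x}\lesssim N .
\]
We use the embedding $H^1\subset L^{2d/(d-2)}$. The first two bounds give the estimate $N^\e$ in $L^{2(d+2)/d}_{t,x}$. The first and third give the estimate $N^{2/d+\e}$ in $L^{2d/(d-2)}_{t,x}$. At these two exponents $s_p=0$ and $s_p=\frac2d$ respectively. Since $s_p$ is affine in $1/p$, H\"older's inequality gives $\|w^{\rm hi}\|_{L^p_{t,x}}\lesssim N^{s_p+\e}$ in the whole range. This proves \eqref{e:main}. \qed

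\section{Proof of Theorem \ref{t:neg}}\label{s:neg}
For $j\ge1$ put $r_j=4^{-j}$, $x_j=(r_j,0,\dots,0)$ and $h_j=r_j^{1+\kappa/4}$. The balls $B_j=B(x_j,r_j/4)$ are disjoint. Define
\[
V(x)=\sum_{j\ge1}h_j^{-4}|x-x_j|^2\one_{B_j}(x).
\]
Then $0\le V\lesssim|x|^{-2-\kappa}$. In particular $V\in L^1$, and $H$ is defined as a form sum.

Take $\chi\in C_c^\infty(B(0,1/4))$ equal to $1$ on $B(0,1/8)$, and let
\[
f_j(x)=h_j^{-d/2}\chi\Bigl(\frac{x-x_j}{r_j}\Bigr)\exp\Bigl(-\frac{|x-x_j|^2}{2h_j^2}\Bigr).
\]
The Gaussian is the ground state of $-\Delta+h_j^{-4}|x-x_j|^2$, with eigenvalue $E_j=dh_j^{-2}$. Since $r_j/h_j=r_j^{-\kappa/4}$, the terms containing derivatives of $\chi$ are smaller than any power of $r_j$. Hence $\|(H-E_j)f_j\|_2\to0$. By Duhamel's formula,
\[
\sup_{0\le t\le1}\|e^{-itH}f_j-e^{-itE_j}f_j\|_2\to0 .
\]
Thus $\|e^{-itH}f_j\|_{L^2(B(x_j,h_j))}\gtrsim1$ for $0\le t\le1$ and large $j$. By H\"older's inequality,
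\[
\|e^{-itH}f_j\|_{L^p([0,1]\times\T^d)}\gtrsim h_j^{-(\frac d2-\frac dp)}.
\]
On the other hand $\|f_j\|_{H^s}\lesssim h_j^{-s}$ for $s\ge0$. So \eqref{e:main} requires $s\ge\frac d2-\frac dp$. \qed

\begin{thebibliography}{99}

\bibitem{Ag75} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{2} (1975), 151--218.

\bibitem{BHSS22} M. D. Blair, X. Huang, Y. Sire and C. D. Sogge, \emph{Uniform Sobolev estimates on compact manifolds involving singular potentials}, Rev. Mat. Iberoam. \textbf{38} (2022); arXiv:2009.06075.

\bibitem{Bour93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{BBZ13} J. Bourgain, N. Burq and M. Zworski, \emph{Control for Schr\"odinger operators on 2-tori: rough potentials}, J. Eur. Math. Soc. \textbf{15} (2013), 1597--1628.

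\bibitem{BD15} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{BR12} J. Bourgain and Z. Rudnick, \emph{Restriction of toral eigenfunctions to hypersurfaces and nodal sets}, Geom. Funct. Anal. \textbf{22} (2012), 878--937.

\bibitem{BGT04} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem{BPST03} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. \textbf{203} (2003), 519--549.

\bibitem{BPST04} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay}, Indiana Univ. Math. J. \textbf{53} (2004), 1665--1680.

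\bibitem{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{Duke88} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{DSP90} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.

\bibitem{Duy07} T. Duyckaerts, \emph{A singular critical potential for the Schr\"odinger operator}, Canad. Math. Bull. \textbf{50} (2007), 35--47.

\bibitem{GF90} E. P. Golubeva and O. M. Fomenko, \emph{Asymptotic distribution of integral points on the three-dimensional sphere}, J. Soviet Math. \textbf{52} (1990), 3036--3048.

\bibitem{HS22} X. Huang and C. D. Sogge, \emph{Quasimode and Strichartz estimates for time-dependent Schr\"odinger equations with singular potentials}, Math. Res. Lett. \textbf{29} (2022); arXiv:2011.04007.

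\bibitem{Kato59} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem{KV16} R. Killip and M. Vi\c{s}an, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. \textbf{23} (2016), 445--472.

\bibitem{RS78} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{RS04} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. \textbf{155} (2004), 451--513.

\bibitem{Wei} L. Wei, \emph{Sharp endpoint Strichartz estimates on the torus from a single subcritical estimate}, arXiv:2612.43362.

\end{thebibliography}

\end{document}
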